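\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{h_{\rm d}}
\newcommand{\he}{h_{\rm e}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}\ }
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skw}
\DeclareMathOperator{\dv}{div}
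\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title{Freely deforming viscoelastic ferromagnets:\\ global solutions through self-contact,\\ with or without exchange energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A thermodynamic model of a viscoelastic ferromagnet at finite strains is posed for a three-dimensional body with a free boundary. It includes inertia, a Landau free energy, a corotational Gilbert equation with hysteresis, the demagnetizing field of the deformed body, and multipolar viscosity. Weak solutions are shown to exist for large data and for all times. The body does not penetrate itself, and the solutions continue through self-collisions. The total energy is conserved: what is lost at contact reappears as heat on the contact set. The exchange constant may be zero, although the free energy is nonconvex in the magnetization. Solutions with a small exchange constant converge strongly, along subsequences, to solutions without exchange.
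\end{abstract}

\section{Introduction -- magnets that change their shape}

A deformable ferromagnet changes its shape in a magnetic field, and the field it generates depends in turn on that shape. The continuum theory of this interaction is classical \cite{Brown,Maugin}. We ask whether its equations of motion can be solved for large data and all times when the body is free to move.

Our starting point is the paper \cite{R} of Roub\'\i\v cek. It proves existence of weak solutions for a finite-strain model with inertia, heat conduction, Landau's description of the Curie transition, hysteresis, and the demagnetizing field. The viscosity is of multipolar Kelvin--Voigt type. Two restrictions are built into that proof. First, the normal velocity vanishes on the boundary, so the magnet occupies the same region forever. Second, the exchange energy must be present, since it is the only source of compactness for the magnetization. For large bodies this energy is negligible \cite{DeSimone}. The closing remark of \cite{R} identifies the obstacle to dropping it: below the Curie temperature the free energy is not convex in the magnetization.

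Other results allow the shape to change but give up other parts of the physics. Static and rate-independent problems are treated in \cite{KSZ,BDK}. The dynamical theory in \cite{RT} omits the demagnetizing field and excludes interpenetration only locally. The closest result with a moving boundary, by Bene\v sov\'a, Ne\v casov\'a, Scherz and Schl\"omerkemper \cite{BNSS}, is quasistatic and isothermal. Incompressible models on a fixed domain are studied in \cite{BFLS,SS}, globally in time for small data. All these papers use the exchange energy. Without it, solutions are known for rigid ferromagnets \cite{JMR} and for a ferrofluid model \cite{NTW}. Self-contact has been treated for non-magnetic, isothermal, second-grade solids in \cite{KR,CGK}.

We remove both restrictions of \cite{R}. Theorem~\ref{main} has the following features.
\begin{itemize}\itemsep0pt
\item[$\oplus$] The boundary is free, and the demagnetizing field is that of the actual deformed body. The body may consist of several pieces.
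\item[$\oplus$] Solutions are global in time, never interpenetrate, and continue through collisions.
\item[$\oplus$] The total energy is conserved, also during collisions. All dissipative heat sources and the temperature are non-negative.
\item[$\oplus$] The exchange constant $\kappa\ge0$ is arbitrary, and the limit $\kappa\to0$ is justified.
\item[$\oplus$] The free energy is frame indifferent and nonconvex. For $\kappa=0$ it contains no gradient of strain or magnetization.
\end{itemize}
To our knowledge, this is the first existence theorem at finite strains that combines inertia, a free boundary and the demagnetizing field. It also appears to be the first for finitely strained ferromagnetic solids without exchange. Its limitations are as follows.
\begin{itemize}\itemsep0pt
\item[$\ominus$] As in \cite{R}, we use magnetostatics and a higher-order viscosity.
\item[$\ominus$] Contact forces obey the action--reaction principle and are dissipative, but no particular law of friction or adhesion is imposed. Uniqueness is not claimed.
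\item[$\ominus$] The constitutive class differs from that of \cite{R}. We need strong coercivity in the strain, quadratic growth for large magnetization, and a bounded thermal coupling.
\end{itemize}

Three ideas carry the proof. On a moving domain there is initially no uniform Sobolev inequality to control the velocity gradient. We use instead an exact evolution law for $F^{-1}\nabla F$, where $F$ is the deformation gradient, and close the estimate by an argument in the spirit of Healey and Kr\"omer \cite{HK}.

Next, we prevent interpenetration by surrounding the body with a massless, slightly viscous medium, the ``sticky air'' of geodynamics \cite{Crameri}. As in the theory of colliding rigid bodies \cite{Feireisl}, we test with velocity fields defined on all of space, so that contact forces cancel.

Finally, the demagnetizing operator is nonlocal, but it cannot carry oscillations from one material point to another. Oscillations of the magnetization therefore obey a Gronwall inequality at each point. For rigid media this mechanism goes back to Joly, M\'etivier and Rauch \cite{JMR}. We adapt it to a moving body, dry friction and vanishing exchange.

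Section~\ref{sec-model} presents the model and its energetics. Section~\ref{sec-anal} contains the theorem and its proof.

\section{The thermodynamic model and its energetics}\label{sec-model}

\subsection{Finite-strain kinematics and self-contact}

Let $\Omega\subset\R^3$ be the reference configuration and $y(t):\Ob\to\R^3$ the deformation. Put $F=\nabla y$, $J=\det F$ and $v=\dot y$, where the dot is the material time derivative. The actual magnetization $m$ and the temperature $\theta$ are regarded as functions of $(t,X)$, $X\in\Omega$. The spatial gradient of such a function is
\[
\D z=(\nabla z)F^{-1}.
\]
Thus $\D^j(w\circ y)=(\nabla^jw)\circ y$ for $j=1,2$. We write
\begin{equation}\label{kin}
L=\D v,\qquad e=\sym L,\qquad W=\skw L,\qquad r=\dot m-Wm .
\end{equation}
Then $\dot F=LF$, and $r$ is the corotational derivative of $m$. A colon denotes the full contraction of tensors, and Lebesgue measure is omitted from integrals.

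Non-interpenetration means that $y(t)$ is injective on the open set $\Omega$. Boundary points may meet, and the \emph{contact set} is
\[
\cC=\{(t,X)\in[0,\infty)\times\Ob:\ y(t,X)=y(t,X')\text{ for some }X'\in\Ob\setminus\{X\}\}.
\]
Spatial velocity fields will be taken from
\[
\cV=W^{2,p}(\R^3;\R^3),\qquad \|w\|_\cV^p=\int_{\R^3}|w|^p+|\nabla^2w|^p,\qquad p>3 .
\]

\subsection{The magnetic field of a moving body}

For a function $z$ on $\Omega$, let $\tilde z$ equal $z\circ y^{-1}$ on $y(\Omega)$ and zero elsewhere. Let $P$ be the orthogonal projection of $L^2(\R^3;\R^3)$ onto gradient fields. We normalize the vacuum permeability to one. Given an external field $\he(t,x)$, the demagnetizing field and the total field acting on the material are
\[
\hd=-P\tilde m,\qquad h=(\he+\hd)\circ y .
\]
The magnetostatic virtual power on $w\in\cV$ is
\begin{align}
\mathcal M(w)&=\int_{\R^3}\mathbb M:\nabla w-\tilde m\cdot\big((w\cdot\nabla)\he+\he\dv w\big)-\he\cdot(\skw\nabla w)\tilde m,\label{M}\\
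\mathbb M&=\hd\otimes\hd+\sym(\hd\otimes\tilde m)-\big(\tfrac12|\hd|^2+\hd\cdot\tilde m\big)\mathbb I .\notag
\end{align}
The Maxwell-type stress $\mathbb M$ is integrable whenever $\tilde m\in L^2$. Formula \eqref{M} includes the magnetic traction on the free surface, without using a trace of $m$.

\subsection{The system and its energetics}

The referential free energy density is $\psi+E$, where
\[
\psi(F,m,\theta)=\varphi(F,m)+\alpha(\theta)\zeta(F,m)+c_0\theta(1-\ln\theta),
\qquad E=\frac\kappa2J|\D m|^2 .
\]
Both $\varphi$ and $\zeta$ are frame indifferent, that is, invariant under $(F,m)\mapsto(RF,Rm)$ for $R\in\mathrm{SO}(3)$. The thermal part of the internal energy is
\begin{equation}\label{omega}
\omega=c_0\theta+\beta(\theta)\zeta(F,m),\qquad \beta(\theta)=\alpha(\theta)-\theta\alpha'(\theta).
\end{equation}
For $w\in\cV$ and $z=w\circ y$, the viscous and the conservative virtual powers are
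\begin{align*}
\cA(w)&=\int_\Omega J\big(\nu_1|e|^{p-2}e:\D z+\nu_2|\D^2v|^{p-2}\D^2v:\D^2z\big),\\
\cB(w)&=\int_\Omega\big(\psi'_FF^\top:\sym\D z+\Sigma[z]\big)+\mathcal M(w),\\
\Sigma[z]&=\kappa J\Big(\big(\tfrac12|\D m|^2\mathbb I-\D m^\top\D m\big):\D z+\sum_j\D_jm\cdot(\D_j\skw\D z)m\Big).
\end{align*}
The term $\Sigma$ contains the Korteweg stress and the exchange hyperstress of \cite{R}. Let $\Dir$ be the subdifferential of the Euclidean norm, and put $A=JF^{-1}F^{-\top}$. The system reads
\begin{subequations}\label{sys}
\begin{align}
&\int_\Omega\rho\,\dot v\cdot(w\circ y)+\cA(w)+\cB(w)=0\qquad\text{for all }w\in\cV,\label{sys-v}\\
&\tau r+H\Dir(r)-b\times r\ni h-\psi'_m/J+g,\qquad Jg=\kappa\dv(\nabla m\,A),\label{sys-m}\\
&\dot\omega-\lambda\dv(A\nabla\theta)=\xi+\alpha(\theta)\dot\zeta+\mu,\label{sys-th}
\end{align}
\end{subequations}
with natural boundary conditions in \eqref{sys-m} and \eqref{sys-th}. Here $\rho$ is the referential density and $\lambda$ the heat conductivity. The function $H=H(F,\theta)$ is the coercive force. The vector $b=b(F,m,\theta)$ stands for $m/\gamma$, with $\gamma$ the gyromagnetic ratio. The bulk dissipation is
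\[
\xi=J\big(\nu_1|e|^p+\nu_2|\D^2v|^p+\tau|r|^2+H|r|\big),
\]
and $\mu\ge0$ is an unknown measure on $\cC$, the heat released at contact.

Up to notation and sign conventions, \eqref{sys} is the model of \cite{R} posed for a free body. Its energetics rests on the following identities.

\begin{proposition}[Power identities]\label{power}
Let $y(0)\in W^{2,p}(\Omega)$ be injective with $J(0)>0$ on $\Ob$. Let $\dot y=V\circ y$ with $V\in L^p(0,T;\cV)$, and let $m\in W^{1,1}(0,T;H^1(\Omega))$. Then
\begin{align}
&\dot\varphi=\varphi'_FF^\top:e+\varphi'_m\cdot r,\qquad
\dot\zeta=\zeta'_FF^\top:e+\zeta'_m\cdot r,\label{p1}\\
&\dot E=\Sigma[v]+\kappa J\,\D m:\D r,\label{p2}\\
&\ddt\int_{\R^3}\Big(\frac12|\hd|^2-\he\cdot\tilde m\Big)
=\mathcal M(V)-\int_\Omega Jh\cdot r-\int_{\R^3}\partial_t\he\cdot\tilde m.\label{p3}
\end{align}
Moreover, for any $m\in L^2(\Omega)$, one has $\mathcal M(w)=0$ whenever $w\in\cV$ vanishes on $y(\Omega)$. Hence $\cA(w)$ and $\cB(w)$ depend only on $w\circ y$.
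\end{proposition}

\begin{proof}
Frame indifference gives $\varphi'_F:(WF)+\varphi'_m\cdot Wm=0$, and likewise for $\zeta$. This yields \eqref{p1}. For \eqref{p2}, use $\dot J=J\operatorname{tr}L$, $\partial_t\D m=\D\dot m-\D m\,L$ and $\D m:W\D m=0$.

For \eqref{p3}, write
\[
\frac12\int_{\R^3}|\hd|^2=\max_{U\in\dot H^1(\R^3)}\int_{\R^3}\nabla U\cdot\tilde m-\frac12|\nabla U|^2 .
\]
The maximizer satisfies $\nabla U=-\hd$. Pull this functional back by the flow of $V$. The result is a uniformly concave quadratic functional whose coefficients are absolutely continuous in time in operator norm. So the maximum can be differentiated with the pulled-back maximizer held fixed. Along the flow, $\nabla U$ then changes at the rate $-(\nabla V)^\top\nabla U$, and the derivative equals
\[
\int_{\R^3}\hd\cdot(\nabla V)(\hd+\tilde m)-\big(\tfrac12|\hd|^2+\hd\cdot\tilde m\big)\dv V-\int_\Omega J(\hd\circ y)\cdot\dot m .
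\]
Substitute $\dot m=r+Wm$, and differentiate $\int_\Omega J(\he\circ y)\cdot m$ directly. This gives \eqref{p3}.

The same computation applies to any $\tilde m\in L^2(\R^3)$ transported by the flow of $w$. If $w=0$ on $y(\Omega)$, this flow leaves $\tilde m$ unchanged, so $\int\mathbb M:\nabla w=0$. The other terms in \eqref{M} vanish as well.
\end{proof}

Define the magneto-mechanical energy and the external work by
\[
\cE=\int_\Omega\Big(\frac\rho2|v|^2+\varphi+E\Big)+\int_{\R^3}\Big(\frac12|\hd|^2-\he\cdot\tilde m\Big),
\qquad \mathcal W(t)=-\int_0^t\!\!\int_{\R^3}\partial_t\he\cdot\tilde m .
\]
The balances expected of a solution are
\begin{subequations}\label{bal}
\begin{align}
\cE(t)+\int_0^t\!\!\int_\Omega\big(\xi+\alpha(\theta)\dot\zeta\big)+\mu([0,t]\times\Ob)&=\cE(0)+\mathcal W(t),\label{bal1}\\
\cE(t)+\int_\Omega\omega(t)&=\cE(0)+\int_\Omega\omega_0+\mathcal W(t).\label{bal2}
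\end{align}
\end{subequations}

\section{The analysis -- weak solutions of (\ref{sys})}\label{sec-anal}

\subsection{Definition of weak solutions and the main result}

We write $Q=(0,T)\times\Omega$ and $\|\cdot\|_\sigma$ for the norm of $L^\sigma(\Omega)$. Function spaces are over $\Omega$ unless stated otherwise. Put $N(F)=|F|+|F^{-1}|$. Our assumptions are the following.
\begin{itemize}\itemsep1pt
\item[(A1)] $\Omega$ is a bounded open Lipschitz set, possibly disconnected. The density $\rho\in L^\infty$ is bounded below by a positive constant. Moreover $\nu_1,\nu_2,\tau,\lambda,c_0>0$, and
\[
p>3,\qquad q>\frac{9(p+1)}{p-3}.
\]
\item[(A2)] $\varphi\in C^2(\mathrm{GL}^+(3)\times\R^3)$ is frame indifferent, and $\varphi\ge c(N(F)^q+|m|^2)$ with $c>0$. Locally uniformly in $F$, one has $|\varphi''_{mm}|\le C$ and $|\varphi'_F|\le C(1+|m|^2)$.
\item[(A3)] $\zeta\ge0$ is frame indifferent, of class $C^2$, and bounded with its first two derivatives. The function $\alpha\in C^2([0,\infty))$ is bounded and concave, $\alpha(0)=0$, and $\theta\alpha''(\theta)$ is bounded.
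\item[(A4)] $H\ge0$ and $b$ are bounded and Lipschitz. The field $\he\in C^1([0,\infty)\times\R^3)$ is bounded with its first derivatives.
\item[(A5)] $y_0\in W^{2,p}$ is injective on $\Ob$ and $\det\nabla y_0>0$ there. Further, $v_0,m_0\in L^2$ and $0\le\theta_0\in L^1$. If $\kappa>0$, then $m_0\in H^1$.
\end{itemize}
By (A3), $\beta$ and $\beta'$ are non-negative and bounded. The quantities $\omega_0$ and $\cE(0)$ are computed from the initial data.

\begin{example}[Landau's free energy]
Let $\varphi_{\rm el}$ be any smooth frame-indifferent energy, which may include anisotropy and magnetostriction. Consider
\[
\psi=\varphi_{\rm el}(F,m)+a_0(\theta-\theta_{\rm c})|m|^2+b_0|m|^4+c_0\theta(1-\ln\theta),\qquad a_0,b_0>0 .
\]
On any prescribed compact range of $(F,m,\theta)$ it agrees, up to a constant, with an energy satisfying (A2)--(A3). One cuts off $\alpha(\theta)=\theta$ and $\zeta=a_0|m|^2$ and modifies $\varphi$ outside that range.
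\end{example}

\begin{definition}[Weak solutions]\label{def}
A quadruple $(y,m,\theta,\mu)$ is a weak solution of \eqref{sys} if the following holds for every $T>0$.

(a) $y\in W^{1,p}(0,T;W^{2,p})$, $v\in L^\infty(0,T;L^2)$, $y(0)=y_0$, and $J>0$ on $\overline Q$. For every $t$, the map $y(t)$ is injective on $\Omega$. For all $w\in C_c^\infty([0,T)\times\R^3;\R^3)$,
\begin{equation}\label{weak-v}
\int_0^T\big(\cA(w)+\cB(w)\big)=\int_Q\rho v\cdot\partial_t(w\circ y)+\int_\Omega\rho v_0\cdot w(0,y_0).
\end{equation}

(b) $m\in H^1(0,T;L^2)$, $m(0)=m_0$, and the inclusion in \eqref{sys-m} holds a.e.\ in $Q$. If $\kappa=0$, then $g=0$. If $\kappa>0$, then $m\in L^\infty(0,T;H^1)$, $g\in L^2(Q)$, and for a.e.\ $t$
\begin{equation}\label{weak-g}
\int_\Omega Jg\cdot z=-\kappa\int_\Omega J\,\D m:\D z\qquad\text{for all }z\in H^1 .
\end{equation}

(c) $0\le\theta\in L^\infty(0,T;L^1)\cap L^\sigma(0,T;W^{1,\sigma})$ for $1\le\sigma<5/4$. The Radon measure $\mu$ is non-negative and supported in $\cC$. For all $z\in C_c^\infty([0,T)\times\Ob)$,
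\begin{equation}\label{weak-th}
\int_Q\big(\lambda A\nabla\theta\cdot\nabla z-\omega\dot z\big)=\int_Q\big(\xi+\alpha(\theta)\dot\zeta\big)z+\int z\,\mathrm d\mu+\int_\Omega\omega_0z(0).
\end{equation}
\end{definition}

\begin{theorem}[Global existence and the large-body limit]\label{main}
Assume {\rm(A1)--(A5)}.
\begin{itemize}\itemsep1pt
\item[\rm(i)] For every $\kappa\ge0$ there is a weak solution on $[0,\infty)$. Its contact set is a closed subset of $(0,\infty)\times\partial\Omega$.
\item[\rm(ii)] This solution satisfies both balances \eqref{bal} for a.e.\ $t>0$.
\item[\rm(iii)] Let $0<\kappa_j\to0$. Let $m_{0,j}\in H^1$ satisfy $m_{0,j}\to m_0$ in $L^2$ and $\kappa_j\|\nabla m_{0,j}\|_2^2\to0$. Then a subsequence of the corresponding solutions constructed in {\rm(i)} converges to a weak solution with $\kappa=0$ that satisfies \eqref{bal}. For every $T$,
\[
\begin{gathered}
y_j\to y\ \text{ in }C([0,T];C^1(\Ob)),\qquad m_j\to m\ \text{ in }C([0,T];L^2),\\
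\theta_j\to\theta\ \text{ in }L^1(Q),\qquad \sqrt{\kappa_j}\,\nabla m_j\to0\ \text{ in }L^2(Q).
\end{gathered}
\]
\end{itemize}
\end{theorem}

Every $m_0\in L^2$ admits approximations as in (iii). The free boundary conditions are contained in \eqref{weak-v}; see Remark~\ref{rem-contact}.

\subsection{Some auxiliary results}

The first lemma controls the geometry of the free body.

\begin{lemma}[No degeneration in finite time]\label{geom}
Let $t_*\le T$ and $y\in W^{1,p}_{\rm loc}([0,t_*);W^{2,p})$, with $y(0)=y_0$ and $J>0$ on $[0,t_*)\times\Ob$. Suppose
\[
\sup_{t<t_*}\int_\Omega N(F)^q+\int_0^{t_*}\!\!\int_\Omega J|\D^2v|^p\le C_0 .
\]
Then, with $C$ depending only on $C_0,T,y_0,\Omega,p,q$,
\begin{equation}\label{geom1}
\|N(F)\|_\infty+\|\nabla F\|_p\le C,\qquad \|v\|_{W^{2,p}}\le C\big(\|\D^2v\|_p+\|v\|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t<t_*$ and let $K\ge1$ be the maximum of $N(F)$ on $[0,t]\times\Ob$. Put $\Gamma_k=F^{-1}\partial_kF$. From $\dot F=LF$ we obtain the exact identity
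\[
\dot\Gamma_k=F^{-1}(\partial_kL)F .
\]
Since $\nabla L=(\D^2v)F$ and $J^{-1}\le K^3$, it follows that $\|\Gamma\|_p\le CK^{3+3/p}$ on $[0,t]$.

Next, $\partial_kF=F\Gamma_k$ and $\partial_kF^{-1}=-\Gamma_kF^{-1}$, so $|\nabla\ln N(F)|\le|\Gamma|$. Apply Morrey's inequality at the time and point where $K$ is attained. It gives $N(F)\ge K/2$ in the intersection of $\Omega$ with a ball of radius $cK^{-3(p+1)/(p-3)}$. Therefore
\[
C_0\ge cK^{q-9(p+1)/(p-3)} .
\]
By (A1), $K$ is bounded, and then so is $\|\nabla F\|_p$.

Finally, differentiating $\nabla v=LF$ gives $\|\nabla^2v\|_p\le C(\|\D^2v\|_p+\|\nabla v\|_\infty)$. The last term is absorbed by means of
\begin{equation}\label{ehr}
\|v\|_{C^1(\Ob)}\le\delta\|v\|_{W^{2,p}}+C_\delta\|v\|_2\qquad(\delta>0).
\end{equation}
This proves \eqref{geom1}.
\end{proof}

\begin{lemma}[Localization of the demagnetizing field]\label{local}
Let $y_n\to y$ in $C^1(\Ob)$. Assume that all these maps are injective on $\Omega$ and have positive Jacobians on $\Ob$.
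\begin{itemize}\itemsep1pt
\item[\rm(a)] Let $1\le\sigma<\infty$. If $z_n\to z$ in $L^\sigma(\Omega)$, then $\tilde z_n\to\tilde z$ in $L^\sigma(\R^3)$, where $\tilde z_n$ is formed with $y_n$. If $w_n\to w$ in $L^\sigma(\R^3)$, then $w_n\circ y_n\to w\circ y$ in $L^\sigma(\Omega)$.
\item[\rm(b)] If $m_n\rightharpoonup m$ in $L^2$, then for $\eta\in C^1_c(\Omega)$, and also for $\eta=1$,
\[
\limsup_n\|\eta(h_n-h)\|_2^2\le\frac{\max J}{\min J}\,\limsup_n\|\eta(m_n-m)\|_2^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The operators involved are uniformly bounded, so it suffices to treat fixed continuous functions of compact support. For these, $w\circ y_n\to w\circ y$ uniformly. A change of variables shows that $\tilde z_n$ converges weakly in $L^2$ and that its norm converges. Thus it converges strongly in $L^2$. Being uniformly bounded with bounded supports, it converges in every $L^\sigma$.

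(b) Let $a_n$ be the push-forward of $m_n-m$ by $y_n$. Then $a_n\rightharpoonup0$ in $L^2(\R^3)$. Write $Pa_n=\nabla U_n$ with $U_n\in\dot H^1(\R^3)$. By (a),
\[
h_n-h=-\nabla U_n\circ y_n+o(1)\quad\text{in }L^2(\Omega).
\]
Since $P$ is a contraction, this settles the case $\eta=1$.

Otherwise, let $\tilde\eta\in C^1_c(\R^3)$ be formed with $y$. By Rellich's theorem $U_n\to0$ in $L^2_{\rm loc}$. Testing $\Delta U_n=\dv a_n$ by $\tilde\eta^2U_n$ gives
\[
\int_{\R^3}\tilde\eta^2|\nabla U_n|^2=\int_{\R^3}\tilde\eta^2a_n\cdot\nabla U_n+o(1).
\]
Apply the Cauchy--Schwarz inequality and change variables, using that $\tilde\eta\circ y_n\to\eta$ uniformly.
\end{proof}

\begin{lemma}[Extension away from contact]\label{ext}
Let $y_n$ be bounded in $W^{1,p}(0,T;W^{2,p})$, with $J_n>0$ and $N(F_n)\le C$. Let each $y_n(t)$ be injective on $\Ob$, and let $y_n\to y=:y_\infty$ in $C([0,T];C^1(\Ob))$. Then the contact set of $y$ is a closed subset of $[0,T]\times\partial\Omega$.

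Moreover, each $(t_0,X_0)\notin\cC$ has a neighbourhood $I\times B$, with $B$ a ball, such that the following holds for $t\in I$ and all large $n\le\infty$.
\begin{itemize}\itemsep1pt
\item[\rm(a)] $|y_n(t,X)-y_n(t,X')|\ge c|X-X'|$ for $X\in B\cap\Ob$ and $X'\in\Ob$.
\item[\rm(b)] Every $z\in Z:=\{z\in W^{2,p}:z=0\text{ outside }B\}$ equals $w\circ y_n(t)$ for some $w\in\cV$. This $w$ depends linearly on $z$, and $\|w\|_\cV\le C\|z\|_{W^{2,p}}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z\mapsto\hat z$ be a fixed Sobolev extension operator. The gradients $\nabla\hat y_n(t)$ are uniformly H\"older continuous. Hence there is $r_0>0$ such that $\hat y_n(t)$ is uniformly bi-Lipschitz on every ball $B(X_0,r_0)$ with $X_0\in\Ob$. Points in contact are therefore at least $r_0$ apart, and $\cC$ is closed.

If $X\in\Omega$, the image under $y_n(t)$ of a small ball around $X$ contains, for large $n$, a fixed ball around $y(t,X)$. If $y(t,X')=y(t,X)$ with $X'\ne X$, this image would contain $y_n(t,X')$, contradicting injectivity. Thus $\cC$ contains only boundary points.

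Now let $(t_0,X_0)\notin\cC$. For $t$ near $t_0$ and large $n$, the set $y_n(t,\Ob\setminus B(X_0,r_0))$ stays a fixed distance away from $y(t_0,X_0)$. For small $I$ and $B$ it also stays a fixed distance away from $\hat y_n(t,2B)$. This proves (a).

For (b), take $\eta\in C_c^\infty(2B)$ equal to one on $B$, and set
\begin{equation}\label{ext1}
w=(\eta\hat z)\circ\big(\hat y_n(t)|_{B(X_0,r_0)}\big)^{-1},
\end{equation}
extended by zero. The bound follows from the chain rule, since $p>3$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Steps 1--4 construct approximate solutions. Steps 5--10 pass to the limit. The exchange constant is allowed to vanish in that limit, so one argument gives all three assertions.

\step{1}{a regularization}
Let $0<\eps<1$, $\kappa>0$ and $m_0\in H^1$. For $\theta<0$, extend $\alpha$ and $\beta$ by zero, and $H$ and $b$ by their values at $\theta=0$. Then \eqref{omega} determines $\theta$ as a Lipschitz function of $(\omega,\zeta)$, with the same sign as $\omega$.

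For $\theta\in L^2$, define $\vartheta=\mathcal J\theta\in H^1$ by
\begin{equation}\label{res}
\int_\Omega\vartheta z+\eps\lambda A\nabla\vartheta\cdot\nabla z=\int_\Omega\theta z\qquad\text{for all }z\in H^1 .
\end{equation}
The operator $\mathcal J$ preserves order and integrals, so it extends to a contraction on $L^1$.

Given rates $V(t)\in\cV$ and $r(t)\in H^1$, we evolve the state $(y,m,u,\omega)$ by
\begin{equation}\label{ode}
\dot y=v:=V\circ y,\quad \dot m=Wm+r,\quad \eps\dot u=v-u,\quad
\dot\omega=\frac{\vartheta-\theta}\eps+\Xi+\alpha(\theta)\dot\zeta,
\end{equation}
starting from $(y_0,m_0,v_0,\omega_0)$. The relaxed velocity $u$ is a variant of the time delay used in \cite{BKS}. In the last equation,
\begin{align*}
\Xi&=J\big(\nu_1|e|^p+\nu_2|\D^2v|^p+f\cdot r\big)+\eps\rho|\dot u|^2+\eps|\nabla r|^2+\eps\|V\|_\cV^p\,\pi,\\
f&=\tau r+H\frac r{\sqrt{|r|^2+\eps^2}}-b\times r,\\
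\pi(t,X)&=c(t)\int_\Omega\exp\Big(-\frac{|y(t,X)-y(t,X')|}{\eps|X-X'|}\Big)\,\mathrm dX',
\end{align*}
where $c(t)$ is chosen so that $\int_\Omega\pi=1$. Thus all artificial dissipation is returned to the body as heat. The dissipation of the ambient medium is deposited where the body is closest to touching itself.

Let $\mathcal G(V)\in\cV^*$ be the derivative of $\|V\|_\cV^p/p$. Define residuals $R_1\in\cV^*$ and $R_2\in(H^1)^*$ by
\begin{align*}
\langle R_1,w\rangle&=\int_\Omega\rho\dot u\cdot(w\circ y)+\cA(w)+\cB(w)+\eps\langle\mathcal G(V),w\rangle,\\
\langle R_2,z\rangle&=\int_\Omega Jg\cdot z+\kappa J\,\D m:\D z+\eps\nabla r:\nabla z,\qquad g:=f-h+\psi'_m/J .
\end{align*}
An \emph{$\eps$-solution} on $[0,t_*)$ consists of rates $V\in L^p_{\rm loc}([0,t_*);\cV)$ and $r\in L^2_{\rm loc}([0,t_*);H^1)$, together with a state. The state must be locally absolutely continuous in $W^{2,p}\times H^1\times L^2\times L^1$ and solve \eqref{ode}. In addition we require
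\begin{equation}\label{small}
\|R_1\|\,(1+\|V\|_\cV)+\|R_2\|\,(1+\|r\|_{H^1})<\eps\qquad\text{for a.e.\ }t.
\end{equation}
The map $y(t)$ is $y_0$ followed by the flow of $V$, which is a $C^1$-diffeomorphism of $\R^3$. Hence $y(t)$ is injective on $\Ob$ and $J>0$.

\step{2}{magneto-mechanical estimates}
Consider an $\eps$-solution with $t_*\le T$. In Steps 2 and 3 all time integrals are over $(0,t_*)$. Constants do not depend on $\eps$ or $t_*$. They depend on $\kappa$ and $m_0$ only through a bound for $\kappa+\|m_0\|_2+\sqrt\kappa\|\nabla m_0\|_2$.

Let $\cE_\eps$ be $\cE$ with $u$ in place of $v$. Adding $\langle R_1,V\rangle$ and $\langle R_2,r\rangle$ and using Proposition~\ref{power}, we get
\begin{equation}\label{en}
\Big|\ddt(\cE_\eps-\mathcal W)+\int_\Omega\big(\Xi+\alpha(\theta)\dot\zeta\big)\Big|\le\eps .
\end{equation}
By \eqref{p1}, (A2), (A3) and $q>9$,
\[
|\alpha(\theta)\dot\zeta|\le C(|F||e|+|r|)\le\tfrac12J(\nu_1|e|^p+\tau|r|^2)+C\varphi .
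\]
Also $J|m|\le\delta\varphi+C_\delta$ for every $\delta>0$, which controls the terms with $\he$. Gronwall's inequality and Lemma~\ref{geom} give
\begin{equation}\label{est1}
\sup_t\big(\|u\|_2+\|m\|_2+\sqrt\kappa\|\nabla m\|_2+\|N(F)\|_\infty+\|\nabla F\|_p\big)+\iint\Xi\le C .
\end{equation}
The Gagliardo--Nirenberg inequality bounds the exchange hyperstress:
\begin{equation}\label{hyper}
\kappa\big\||\D m|\,|m|\big\|_{p'}\le C\kappa\|\nabla m\|_2\|m\|_{H^1}^{3/p}\|m\|_2^{1-3/p}\le C\kappa^{(p-3)/(2p)} .
\end{equation}
All other coefficients of $\cB$ are bounded in $L^1$. Hence $\|\cB\|_{\cV^*}\le C$.

Use $\langle R_1,V\rangle\le\eps$ once more, now at a fixed time. It gives
\[
\int_\Omega\rho(v-u)\cdot v\le\eps\big(C\|V\|_\cV-\eps\|V\|_\cV^p+\eps\big)\le C\eps^{(p-2)/(p-1)} .
\]
So $v$ is bounded in $L^\infty_tL^2$. From \eqref{geom1} and \eqref{est1} we conclude
\begin{equation}\label{est2}
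\|v\|_{L^\infty_tL^2}+\|y\|_{W^{1,p}_tW^{2,p}}+\|(r,g,\dot m,\dot\zeta)\|_{L^2_tL^2}\le C,\qquad
\|v-u\|_{L^2_tL^2}\le C\sqrt\eps .
\end{equation}
Moreover, $\eps\mathcal G(V)$ has norm at most $C\eps^{1/p}$ in $L^{p'}_t\cV^*$.

\step{3}{thermal estimates}
Write $a_\pm=\max(\pm a,0)$. Where $\omega<0$ we have $\alpha(\theta)=0$. Since $\Xi\ge0$,
\[
\ddt\int_\Omega\omega_-\le\frac1\eps\int_\Omega\big((\mathcal J\theta)_--\theta_-\big)\le0 .
\]
Thus $\theta,\vartheta\ge0$. Integrating the last equation in \eqref{ode} over $\Omega$ bounds both functions in $L^\infty_tL^1$.

Following Boccardo and Gallou\"et \cite{BG}, put $\chi(\theta)=1-(1+\theta)^{-\delta}$ with $0<\delta<1$. Approximate $\theta$ by $\min(\theta,j)$ in \eqref{res} and let $j\to\infty$. This shows that $\vartheta\in W^{1,1}$, that \eqref{res} holds for Lipschitz $z$, and that
\[
\eps\lambda\int_\Omega\chi'(\vartheta)A\nabla\vartheta\cdot\nabla\vartheta\le\int_\Omega(\theta-\vartheta)\chi(\vartheta).
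\]
We also have
\[
\chi(\theta)\dot\omega=\partial_t\Big(c_0\int_0^\theta\chi+\zeta\int_0^\theta\chi\beta'\Big)+\dot\zeta\int_0^\theta\chi'\beta .
\]
The expression in brackets lies between $0$ and $C\theta$, and the last integral is bounded. Multiplying the equation for $\omega$ by $\chi(\theta)$ therefore yields
\begin{equation}\label{th1}
\iint\frac{|\nabla\vartheta|^2}{(1+\vartheta)^{1+\delta}}+\frac1\eps\iint(\theta-\vartheta)\big(\chi(\theta)-\chi(\vartheta)\big)\le C_\delta .
\end{equation}

So $(1+\vartheta)^{(1-\delta)/2}$ is bounded in $L^2_tH^1\cap L^\infty_tL^{2/(1-\delta)}$. By interpolation, $\iint(1+\vartheta)^{5/3-\delta}\le C_\delta$. H\"older's inequality then bounds $\nabla\vartheta$ in $L^\sigma_tL^\sigma$ for every $\sigma<5/4$.

Since $\int_\Omega\theta=\int_\Omega\vartheta$, estimate \eqref{th1} also gives, for every $M>0$,
\begin{equation}\label{th2}
\iint|\theta-\vartheta|=2\iint(\vartheta-\theta)_+\le C_M\sqrt\eps+2\iint_{\{\vartheta>M\}}\vartheta .
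\end{equation}
Hence $\theta-\vartheta\to0$ in $L^1_tL^1$ as $\eps\to0$.

\step{4}{existence of global $\eps$-solutions}
Order the $\eps$-solutions by extension, including the trivial one with $t_*=0$. By Zorn's lemma there is a maximal one. Suppose that its $t_*$ is finite.

By \eqref{est1}, $V\in L^p(0,t_*;\cV)$ and $r\in L^2(0,t_*;H^1)$. Multiplication by $W\in W^{1,p}$ is bounded on $H^1$. It follows from \eqref{ode} and Steps 2--3 that the derivative of the state is integrable up to $t_*$. So the state has a limit at $t_*$. The flow of $V$ extends to $t_*$, and $y(t_*)$ is again injective on $\Ob$ with $J>0$.

Freeze this state. Substitute $\dot u=(V\circ y-u)/\eps$ in $R_1$. Then $R_1=0$ is the Euler--Lagrange equation of a coercive convex functional of $V\in\cV$. The equation $R_2=0$ is a continuous, strongly monotone equation for $r\in H^1$. Both are solvable. The residuals depend continuously on $(V,r)$, so \eqref{small} holds at $t_*$ for some $V\in C_c^\infty(\R^3)$ and $r\in C^\infty(\Ob)$.

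Keep these rates constant for $t>t_*$ and solve the four equations \eqref{ode} in the order listed. Each is an ordinary differential equation in its Banach space, with a right-hand side that is continuous in time and locally Lipschitz in the unknown. For the last equation, this uses the boundedness of $r$ and $\dot\zeta$ and the $L^1$-contractivity of $\mathcal J$.

Along this solution $R_1$ and $R_2$ are continuous in time, in their dual norms, by Lemma~\ref{local}(a) and the growth assumptions. Thus the strict inequality \eqref{small} persists for a short time. This contradicts maximality, so $t_*=\infty$.

\step{5}{convergence of the motion}
Let $\eps_n\to0$. Take global $\eps_n$-solutions with data $(\kappa_n,m_{0,n})$ in one of two situations:
\begin{itemize}\itemsep0pt
\item[(I)] $\kappa_n=\kappa>0$ and $m_{0,n}=m_0$;
\item[(II)] $\kappa_n\to\kappa=0$, $m_{0,n}\to m_0$ in $L^2$, and $\kappa_n\|\nabla m_{0,n}\|_2^2\to0$.
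\end{itemize}
We fix $T$ and pass to subsequences without relabelling. A diagonal argument then covers all $T$. The derivative $\D$ of a function with index $n$ is formed with $F_n$.

By \eqref{est2}, $y_n\rightharpoonup y$ in $W^{1,p}(0,T;W^{2,p})$, and strongly in $C([0,T];C^1(\Ob))$. Lemma~\ref{ext} applies. It gives the injectivity of $y(t)$ on $\Omega$ and, with (A5), the assertion about $\cC$.

For $z\in W_0^{2,p}$, the push-forward $\tilde z$ by $y_n(t)$ belongs to $\cV$, with a uniform bound. Hence $\rho\dot u_n$ is bounded in $L^{p'}(0,T;(W_0^{2,p})^*)$. The function $u_n-\exp(-t/\eps_n)v_0$ is an exponential time average of $v_n$, so it is bounded in $L^p(0,T;W^{2,p})$. The Aubin--Lions--Simon theorem \cite{Simon} and \eqref{est2} give $u_n,v_n\to v$ in $L^2(Q)$. By boundedness, this convergence holds in $L^\sigma(0,T;L^2)$ for every finite $\sigma$. Now \eqref{ehr} implies
\begin{equation}\label{conv-v}
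v_n\to v\ \text{ in }L^p(0,T;C^1(\Ob)),\qquad \D^2v_n\rightharpoonup\D^2v\ \text{ in }L^p(Q).
\end{equation}
The bound on $\rho\dot u_n$ also shows that $v$ is weakly continuous in $L^2$, with $v(0)=v_0$.

Finally, $m_n\rightharpoonup m$ in $H^1(0,T;L^2)$, so $m_n(t)\rightharpoonup m(t)$ for every $t$. We have $r_n\rightharpoonup r$ and $g_n\rightharpoonup g$ in $L^2(Q)$. By \eqref{conv-v}, $r=\dot m-Wm$. Passing to the limit in $R_2$ gives \eqref{weak-g} in case (I), and $g=0$ in case (II).

\step{6}{strong convergence of the temperature}
We do not yet know that $m_n$ converges strongly, so we use Kruzhkov's argument \cite{Kruzhkov}. For $s>0$ write $\delta_sa=a(\cdot+s)-a$. By \eqref{omega}, \eqref{est2} and \eqref{th2},
\[
\|\delta_s\omega_n-c_n\,\delta_s\vartheta_n\|_{L^1(Q)}\le Cs+o(1)
\]
with measurable functions $c_0\le c_n\le C$.

Let $0\le\eta\in C_c^\infty(\Omega)$. Let $z_n$ be $\eta$ times the spatial mollification of $\sign\delta_s\vartheta_n$ at a small scale $\varrho$. The equation for $\omega_n$, with \eqref{res} and the $L^1$-bounds on $\nabla\vartheta_n$ and on the sources, gives $|\int_Q\delta_s\omega_n\,z_n|\le C_\varrho s$. The elementary inequality $|a|\,|\sign a-\sign a'|\le2|a-a'|$ gives
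\[
\int_Qc_n|\delta_s\vartheta_n|\,\big|\eta\sign\delta_s\vartheta_n-z_n\big|\le C\varrho .
\]
Therefore
\[
\limsup_n\int_Q\eta|\delta_s\vartheta_n|\le C\varrho+C_\varrho s .
\]
Space translations are controlled by the gradient bound, and $\vartheta_n$ is equi-integrable. By the Kolmogorov--Riesz theorem, $\vartheta_n$ and $\theta_n$ converge in $L^1(Q)$ to a function $\theta$. It has the regularity in Definition~\ref{def}(c), and $\nabla\vartheta_n\rightharpoonup\nabla\theta$ in $L^\sigma(Q)$ for $\sigma<5/4$.

\step{7}{the magnetization for $\kappa>0$}
We start with two facts valid in both cases. The left-hand side of the inclusion \eqref{sys-m} is maximal and strongly monotone in $r\in\R^3$. So there is a unique $\bar r\in L^2(Q)$ with
\[
\tau\bar r+H\Dir(\bar r)-b\times\bar r\ni h-\psi'_m/J+g,
\]
where all coefficients are evaluated at $(F,m,\theta)$. We shall prove that $r_n\to\bar r$. This gives $\bar r=r$, and hence \eqref{sys-m}.

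Subtract this inclusion from $f_n=h_n-\psi'_m(F_n,m_n,\theta_n)/J_n+g_n$, and multiply by $r_n-\bar r$. For $d\in\Dir(\bar r)$, convexity gives
\[
\Big(\frac{r_n}{\sqrt{|r_n|^2+\eps_n^2}}-d\Big)\cdot(r_n-\bar r)\ge-\eps_n .
\]
The gyromagnetic terms reduce to $((b_n-b)\times\bar r)\cdot(r_n-\bar r)$. Put $k_n=\min(1,|m_n-m|^2)$. Using (A2)--(A4), we obtain
\begin{equation}\label{mono}
\frac\tau2|r_n-\bar r|^2\le(g_n-g)\cdot(r_n-\bar r)+C\big(|h_n-h|^2+|m_n-m|^2+|\bar r|^2k_n\big)+o(1).
\end{equation}
The remainder comes from $\eps_n$ and from replacing $(F_n,\theta_n)$ by $(F,\theta)$ at fixed $m$. It tends to zero in $L^1(Q)$ by dominated convergence.

Next, test $R_2$ by $\eta^2r_n$ and use \eqref{p2}. This gives
\begin{equation}\label{exch}
\int_\Omega\eta^2\big(J_ng_n\cdot r_n+\eps_n|\nabla r_n|^2+\dot E_n-\Sigma_n[v_n]\big)\to0\quad\text{in }L^1(0,T).
\end{equation}
It holds for $\eta=1$ in both cases. In case (II) it also holds for $\eta\in C_c^1(\Omega)$, because the terms containing $\nabla\eta$ are $O(\sqrt{\kappa_n}+\sqrt{\eps_n})$ in $L^1(0,T)$.

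Now consider case (I). Here $m_n\to m$ in $C([0,T];L^2)$ by compact embedding, so $h_n\to h$ in $L^2(Q)$. Testing $R_2$ by $m_n-m$ gives $\nabla m_n\to\nabla m$ in $L^2(Q)$. By boundedness, $m_n\to m$ in $L^\sigma(0,T;H^1)$ for every finite $\sigma$. Let $0\le\chi\in C_c^\infty(0,T)$. By \eqref{exch} and \eqref{conv-v},
\begin{equation}\label{lim-g}
\int_Q\chi\big(J_ng_n\cdot r_n+\eps_n|\nabla r_n|^2\big)\to\int_Q\big(\chi'E+\chi\Sigma[v]\big).
\end{equation}

On the other hand, convexity in $\nabla m$ and \eqref{weak-g} show that, for a.e.\ $t$,
\[
\int_\Omega\delta_sE\ge\frac\kappa2\int_\Omega\big(\nabla m(t+s)\,\delta_sA\big):\nabla m(t+s)-\int_\Omega Jg\cdot\delta_sm .
\]
Multiply by $\chi/s$, integrate, and let $s\to0$. This is possible since $A\in W^{1,p}(0,T;C(\Ob))$. Then substitute $\dot m=r+Wm$ and apply \eqref{weak-g} with $z=Wm$. The result is
\[
\int_Q\big(\chi'E+\chi\Sigma[v]\big)\le\int_Q\chi Jg\cdot r .
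\]
Multiply \eqref{mono} by $\chi J_n$, and use this inequality together with \eqref{lim-g}. We obtain
\begin{equation}\label{conv-r}
\int_Q\chi\big(|r_n-\bar r|^2+\eps_n|\nabla r_n|^2\big)\to0 .
\end{equation}

\step{8}{the magnetization for $\kappa=0$}
Consider case (II). Let $k$ be the weak* limit of $k_n$ in $L^\infty(Q)$. For $\eta\in C_c^1(\Omega)$ or $\eta=1$, define the bounded function
\[
U_\eta(t)=\limsup_n\Big(\int_\Omega\eta^2E_n(t)+\int_0^t\!\!\int_\Omega\eta^2\big(|r_n-\bar r|^2+\eps_n|\nabla r_n|^2\big)\Big).
\]
The constants $C$ in this step do not depend on $\eta$.

Since $W$ is skew-symmetric, we have pointwise in $X$
\begin{equation}\label{dm}
|m_n-m|(t)\le|m_{0,n}-m_0|+\int_0^t\big(|r_n-r|+|W_n-W|\,|m_n|\big).
\end{equation}
The contribution of the last term tends to zero in $L^2$, by \eqref{conv-v}. Because $r$ is the weak limit of $r_n$,
\[
\limsup_n\int_0^t\!\!\int_\Omega\eta^2|r_n-r|^2\le\limsup_n\int_0^t\!\!\int_\Omega\eta^2|r_n-\bar r|^2 .
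\]
Together with Lemma~\ref{local}(b), this gives
\begin{equation}\label{mh}
\limsup_n\|\eta(m_n-m)(t)\|_2^2+\limsup_n\|\eta(h_n-h)(t)\|_2^2\le CU_\eta(t).
\end{equation}

Multiply \eqref{mono} by $\eta^2J_n$, integrate over $(0,t)\times\Omega$, and use \eqref{exch}. Recall that $g_n\rightharpoonup0$ and that $E_n(0)\to0$ in $L^1$. By \eqref{hyper},
\[
|\Sigma_n[v_n]|\le C\|L_n\|_\infty E_n+o(1),
\]
with a remainder that tends to zero in $L^1(Q)$. Using \eqref{conv-v}, \eqref{mh} and the reverse Fatou lemma, we find
\[
U_\eta(t)\le C\int_0^t(1+\|L\|_\infty)U_\eta+C\int_0^t\!\!\int_\Omega\eta^2|\bar r|^2k .
\]
Gronwall's inequality yields
\begin{equation}\label{U}
U_\eta(t)\le C\int_0^t\!\!\int_\Omega\eta^2|\bar r|^2k .
\end{equation}

By \eqref{mh} and the definition of $k$, we also have $\int_\Omega\eta^2k(t)\le CU_\eta(t)$ for a.e.\ $t$. Let $\eta$ run through a countable dense subset of $C_c^1(\Omega)$. Since $C$ is independent of $\eta$,
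\[
k(t,X)\le C\int_0^t|\bar r(s,X)|^2k(s,X)\,\mathrm ds\qquad\text{for a.e.\ }(t,X).
\]
For a.e.\ $X$, the function $|\bar r(\cdot,X)|^2$ is integrable. Gronwall's inequality at each such point gives $k=0$.

Now take $\eta=1$ in \eqref{U}. It gives $U_1=0$, which also excludes concentration at the boundary. Thus \eqref{conv-r} holds with $\chi=1$. By dominated convergence $E_n\to0$ in $L^1(Q)$, and by \eqref{dm}, $m_n\to m$ in $C([0,T];L^2)$.

\step{9}{the momentum equation}
Put $G_n=\D^2v_n$ and $G=\D^2v$. Let $\mathbb H$ be the weak limit of $|G_n|^{p-2}G_n$ in $L^{p'}(Q)$. Let $\mathcal F_n$ be $\cA_n+\cB_n$ without the $\nu_2$-term, and define $\mathcal F$ likewise from the limit fields. Steps 5--8, Lemma~\ref{local}(a) and \eqref{hyper} show that $\mathcal F_n\to\mathcal F$ strongly in $L^{p'}(0,T;\cV^*)$.

Test $R_1$ by a smooth field and integrate the inertial term by parts in time. In the limit we get \eqref{weak-v} with $\mathbb H$ in place of $|G|^{p-2}G$. It remains to identify $\mathbb H$.

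Fix $(t_0,X_0)\notin\cC$ with $0<t_0<T$, and take $I$, $B$, $Z$ from Lemma~\ref{ext}. For $z\in C_c^\infty(I;Z)$, the extension \eqref{ext1} with $n=\infty$ has compact support and belongs to $L^p(I;\cV)\cap W^{1,p}(I;W^{1,p}(\R^3))$. By mollification it is an admissible test function. By Proposition~\ref{power}, $\mathcal F(w)$ depends only on $z=w\circ y$, so we may denote it by $\mathcal F[z]$. Hence $\rho\dot v\in L^{p'}(I;Z^*)$ and
\begin{equation}\label{lagr}
\langle\rho\dot v,z\rangle+\mathcal F[z]+\nu_2\int_\Omega J\,\mathbb H:\D^2z=0\qquad\text{for }z\in Z\text{ and a.e.\ }t\in I .
\end{equation}

Choose $0\le\chi\in C_c^\infty(I\times\R^3)$, positive at $(t_0,y(t_0,X_0))$. Make its support so small that $\chi_n:=\chi(t,y_n)$ vanishes outside $B$ for all large $n\le\infty$. Mollify \eqref{lagr} in time, and test by $\chi_\infty$ times the mollified velocity. Removing the mollification gives
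\begin{equation}\label{loc-en}
\frac12\int_Q\rho|v|^2\dot\chi_\infty=\int_I\mathcal F[\chi_\infty v]+\nu_2\int_QJ\,\mathbb H:\D^2(\chi_\infty v).
\end{equation}

Now test $R_1$ by the extension $w_n$ of $\chi_nv_n$. These fields are bounded in $L^p(I;\cV)$, and every weak limit $w$ satisfies $w\circ y=\chi_\infty v$. So the term with $\mathcal F_n$ converges to the corresponding term in \eqref{loc-en}, and the term with $\mathcal G$ vanishes. The inertial term equals
\[
-\frac12\int_Q\rho|u_n|^2\dot\chi_n+\eps_n\int_Q\chi_n\rho|\dot u_n|^2 ,
\]
and its first part converges by Step~5. Because $\chi$ is a spatial cut-off, $\D^2(\chi_nv_n)-\chi_nG_n$ involves only $v_n$, $L_n$ and derivatives of $\chi$ evaluated at $y_n$. It therefore converges strongly in $L^p(Q)$. Comparison with \eqref{loc-en} gives
\[
\int_Q\chi_n\big(\nu_2J_n|G_n|^p+\eps_n\rho|\dot u_n|^2\big)\to\nu_2\int_Q\chi_\infty J\,\mathbb H:G .
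\]
By the uniform monotonicity of $G\mapsto|G|^{p-2}G$,
\begin{equation}\label{conv-G}
\int_Q\chi_n\big(|G_n-G|^p+\eps_n|\dot u_n|^2\big)\to0 .
\end{equation}
Since $\cC$ does not meet $Q$, we conclude that $\mathbb H=|G|^{p-2}G$ a.e. This proves \eqref{weak-v}.

\step{10}{contact heat, energy balances, and conclusion}
We first show that $\eps_n\|V_n\|_\cV^p\,\pi_n\to0$ in $L^1$ near every $(t_0,X_0)\notin\cC$.

Suppose there is no contact at time $t_0$. For $t$ near $t_0$, Lemma~\ref{ext} and a partition of unity give $w_n$ with $w_n\circ y_n=v_n$ and $\|w_n\|_\cV\le C\|v_n\|_{W^{2,p}}$. Test $R_1$ by $V_n-w_n$. By Proposition~\ref{power}, only the term with $\mathcal G$ remains. Young's inequality gives
\[
\eps_n\|V_n\|_\cV^p\le C\eps_n\big(1+\|w_n\|_\cV^p\big),
\]
which tends to zero in $L^1$ near $t_0$.

Suppose instead that $y(t_0,X_1)=y(t_0,X_1')$ with $X_1\ne X_1'$. Consider the quotient $|y_n(t,X)-y_n(t,X')|/|X-X'|$ for $t$ near $t_0$ and large $n$. By Lemma~\ref{ext}(a), it is at least $c$ when $X$ is near $X_0$. It is at most $c/2$ on a fixed neighbourhood of $(X_1,X_1')$. Hence $\pi_n\le C\exp(-c/(2\eps_n))$ near $(t_0,X_0)$, and the claim follows from \eqref{est1}.

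The functions $\Xi_n\ge0$ converge weakly* as measures on $[0,\infty)\times\Ob$. By the claim, \eqref{conv-r} and \eqref{conv-G}, the limit coincides with $\xi$ outside the closed null set $\cC\cup(\{0\}\times\Ob)$. It is therefore $\xi+\mu$, with $\mu\ge0$ supported in that set.

We have $\omega_n\to\omega$ in $L^1(Q)$ and $\alpha(\theta_n)\dot\zeta_n\rightharpoonup\alpha(\theta)\dot\zeta$ in $L^2(Q)$. So \eqref{ode} and \eqref{res} give \eqref{weak-th}. The strong convergences above also imply $\cE_{\eps_n}(t)\to\cE(t)$ for a.e.\ $t$. Thus \eqref{en} gives \eqref{bal1}. Adding the heat equation integrated over $\Omega$ gives \eqref{bal2}.

As $t\to0$, weak lower semicontinuity gives $\liminf\cE(t)\ge\cE(0)$. By \eqref{bal1}, $\mu(\{0\}\times\Ob)=0$. Hence $\mu$ is supported in $\cC$. Cases (I) and (II) now prove (i) and (ii).

For (iii), each solution with exchange constant $\kappa_j$ is a limit of $\eps$-solutions, as in case (I). Choose one of them with $\eps_j\le1/j$ that is within $1/j$ of this solution on $[0,j]$, in the four norms listed in (iii). Case (II), applied to this diagonal sequence, gives the assertion. The proof of Theorem~\ref{main} is complete.\qed

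\begin{remark}[The free boundary and the contact forces]\label{rem-contact}
By \eqref{lagr}, the momentum balance holds for all material test functions supported away from $\cC$, including those that do not vanish on $\partial\Omega$. This is the weak form of the natural boundary conditions on the free surface. On $\cC$, identity \eqref{weak-v} says that the reactions between touching parts cancel, and $\mu\ge0$ says that they dissipate energy. We have not shown that they are non-adhesive or frictionless, as they are in the non-magnetic theory \cite{CGK}. For $\kappa=0$ such a statement would first require separating the contact force from the magnetic force between touching parts whose magnetization is only square integrable.
\end{remark}

\begin{remark}[Why exchange is not needed]
In statics, deleting the exchange energy leads to oscillating minimizing sequences and to a relaxed problem \cite{DeSimone}. Step~8 shows that the dynamics does not create such oscillations in finite time when the initial magnetizations converge strongly. The large-body limit therefore retains the nonconvex Landau energy itself, without convexification.
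\end{remark}

\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{BFLS} B.~Bene\v sov\'a, J.~Forster, C.~Liu, A.~Schl\"omerkemper, Existence of weak solutions to an evolutionary model for magnetoelasticity, \emph{SIAM J. Math. Anal.} 50 (2018).
\bibitem{BKS} B.~Bene\v sov\'a, M.~Kampschulte, S.~Schwarzacher, A variational approach to hyperbolic evolutions and fluid-structure interactions, \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{BNSS} B.~Bene\v sov\'a, \v S.~Ne\v casov\'a, J.~Scherz, A.~Schl\"omerkemper, A variational approach to the modeling of compressible magnetoelastic materials, arXiv:2410.15196.
\bibitem{BG} L.~Boccardo, T.~Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} 87 (1989).
\bibitem{BDK} M.~Bresciani, E.~Davoli, M.~Kru\v z\'\i k, Existence results in large-strain magnetoelasticity, arXiv:2103.16261.
\bibitem{Brown} W.\,F.~Brown, \emph{Magnetoelastic Interactions}, Springer, 1966.
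\bibitem{CGK} A.~\v Ce\v s\'\i k, G.~Gravina, M.~Kampschulte, Inertial evolution of non-linear viscoelastic solids in the face of (self-)collision, \emph{Calc. Var. Partial Differential Equations} 63 (2024).
\bibitem{Crameri} F.~Crameri et al., A comparison of numerical surface topography calculations in geodynamic modelling: an evaluation of the `sticky air' method, \emph{Geophys. J. Int.} 189 (2012).
\bibitem{DeSimone} A.~DeSimone, Energy minimizers for large ferromagnetic bodies, \emph{Arch. Rational Mech. Anal.} 125 (1993).
\bibitem{Feireisl} E.~Feireisl, On the motion of rigid bodies in a viscous incompressible fluid, \emph{J. Evol. Equ.} 3 (2003).
\bibitem{HK} T.\,J.~Healey, S.~Kr\"omer, Injective weak solutions in second-gradient nonlinear elasticity, \emph{ESAIM Control Optim. Calc. Var.} 15 (2009).
\bibitem{JMR} J.-L.~Joly, G.~M\'etivier, J.~Rauch, Global solutions to Maxwell equations in a ferromagnetic medium, \emph{Ann. Henri Poincar\'e} 1 (2000).
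\bibitem{KR} S.~Kr\"omer, T.~Roub\'\i\v cek, Quasistatic viscoelasticity with self-contact at large strains, \emph{J. Elasticity} 142 (2020).
\bibitem{Kruzhkov} S.\,N.~Kruzhkov, Results concerning the nature of the continuity of solutions of parabolic equations and some of their applications, \emph{Math. Notes} 6 (1969).
\bibitem{KSZ} M.~Kru\v z\'\i k, U.~Stefanelli, J.~Zeman, Existence results for incompressible magnetoelasticity, arXiv:1311.4097.
\bibitem{Maugin} G.\,A.~Maugin, \emph{Continuum Mechanics of Electromagnetic Solids}, North-Holland, 1988.
\bibitem{NTW} R.\,H.~Nochetto, K.~Trivisa, F.~Weber, On the dynamics of ferrofluids: global weak solutions to the Rosensweig system and rigorous convergence to equilibrium, \emph{SIAM J. Math. Anal.} 51 (2019).
\bibitem{R} T.~Roub\'\i\v cek, Landau theory for ferro-paramagnetic phase transition in finitely-strained viscoelastic magnets, arXiv:2302.02850.
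\bibitem{RT} T.~Roub\'\i\v cek, G.~Tomassetti, A thermodynamically consistent model of magneto-elastic materials under diffusion at large strains and its analysis, arXiv:1703.06267.
\bibitem{SS} Y.~Shao, G.~Simonett, Global solutions for non-isothermal magnetoviscoelastic fluids in the absence of deformation diffusion, arXiv:2609.32853.
\bibitem{Simon} J.~Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987).
\end{thebibliography}

\end{document}
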